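\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Nearly tight bounds for subdigraphs preserving the reachability of prescribed pairs under edge failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Baswana, Choudhary and Roditty, for any $p$ pairs of vertices in an $n$-vertex digraph there is a subdigraph with at most $2^kpn$ edges which preserves the reachability of these pairs under the failure of any $k$ edges. It has been open whether the factors $2^k$ and $p$ are necessary. The known lower bounds were $\Omega(2^{k/2}n)$ for one pair and $\Omega(n\sqrt p)$ for $k\geq 2$.

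We show that the factor $p$ is necessary and that the correct exponential factor is $2^{k/2}$, up to a logarithm. More precisely, $O(k2^{k/2}pn\log n)$ edges always suffice, while $\Omega(2^{k/2}pn)$ edges may be needed whenever $2^{k/2}p\leq n^{1-\varepsilon}$ and $k$ is at least a constant depending on $\varepsilon$. We also prove that $O(k^42^{k/2}n\log n)$ edges suffice to preserve whether the whole digraph remains strongly connected. This closes the exponential gaps left by Hoppenworth, Saranurak and Wang for the single-pair and global problems. The upper bounds use an edge version of the bubbles that Jo\'o introduced for the study of flames.
\end{abstract}

\section{Introduction}
How many edges of a digraph do we have to keep if we want to retain some of its connectivity? Lov\'asz \cite{Lov} proved that all the local connectivities from a root can be preserved by a subdigraph in which the indegree of each vertex is just its connectivity from the root. Jo\'o \cite{Joo} extended this to countable digraphs. We study a more demanding requirement, in which the subdigraph must behave like the original one even after some edges fail.

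Let $D=(V,E)$ be a finite digraph and let $\mathcal P\subseteq V\times V$. A spanning subdigraph $H$ of $D$ is a $\boldsymbol{k}$\textbf{-preserver} for $\mathcal P$ if, for every $F\subseteq E$ with $|F|\leq k$ and every $(s,t)\in\mathcal P$, the vertex $s$ reaches $t$ in $H-F$ whenever it does so in $D-F$. The basic result in this area concerns pairs with a common source.

\begin{thm}[Baswana, Choudhary, Roditty \cite{BCR}]\label{t:BCR}
For every $n$-vertex digraph, every vertex $s$ and every $k\geq1$, there is a $k$-preserver for $\{s\}\times V$ with at most $2^kn$ edges.
\end{thm}

Let $\boldsymbol{f_k(n,p)}$ be the least $m$ such that every set of at most $p$ pairs in a simple $n$-vertex digraph has a $k$-preserver with at most $m$ edges. Treating the pairs one by one, Theorem \ref{t:BCR} gives $f_k(n,p)\leq 2^kpn$. Both the factor $p$ and the factor $2^k$ have been questioned.

Concerning $p$, Chakraborty and Choudhary \cite{CC} proved that $f_1(n,p)=O(n\sqrt p)$, gave the lower bound $\Omega(np^{1/8})$ for two failures, and pointed out that the tightness of $2^kpn$ was unknown. Chakraborty, Chatterjee and Choudhary \cite{CCC} raised the lower bound to $\Omega(n\sqrt p)$. They also proved $f_2(n,p)=O(n^{4/3}p^{1/3})$ and $f_k(n,p)=\widetilde O(k2^kn^{2k/(k+1)}p^{1/(k+1)})$, which improve on $2^kpn$ when $p$ is large. As far as we know, no lower bound growing faster than $\sqrt p$ was known for any fixed $k$.

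Concerning $2^k$, Theorem \ref{t:BCR} is tight for $\{s\}\times V$, but the examples use many targets. For a single pair, Hoppenworth, Saranurak and Wang \cite{HSW} obtained the lower bound $\Omega(2^{k/2}n)$. The constant in the exponent was left undetermined between $1/2$ and $1$.

Our main result answers both questions.

\begin{thm}\label{t:main}
For all $k,p\geq1$ and $n\geq2$,
\[ f_k(n,p)=O\big(k2^{k/2}pn\log n\big). \]
Conversely, $f_k(n,p)=\Omega(2^{k/2}pn)$ in each of the following cases:
\begin{enumerate}
\item $k\geq2$ and $2^{k/2}p\leq n^{1/6}$;
\item $k\geq 2h$ and $2^{k/2}p\leq n^{1-1/h-\varepsilon}$, where the integer $h\geq2$ and $\varepsilon>0$ are fixed (the implied constant depends on them).
\end{enumerate}
\end{thm}

Thus for large $k$ the order of $f_k(n,p)$ is $2^{k/2}pn$, up to a factor $k\log n$, almost until this quantity reaches the trivial bound $n^2$. For fixed $k\geq 2$, Theorems \ref{t:BCR} and \ref{t:main} give the exact order $f_k(n,p)=\Theta(pn)$ in the stated ranges. In particular, already for two failures one cannot in general do better than to serve each pair separately. The factor $k\log n$ remains open: our upper bound improves on $2^kpn$ only when $2^{k/2}$ exceeds $k\log n$. For $k=\Theta(\log n)$ the improvement is polynomial in $n$.

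A spanning subdigraph $H$ of $D$ is a \textbf{global} $\boldsymbol{k}$\textbf{-preserver} if $H-F$ is strongly connected for every set $F$ of at most $k$ edges for which $D-F$ is strongly connected. Here too the known bounds were $\Omega(2^{k/2}n)$ and $O(2^kn)$, see \cite{HSW}. Again the lower bound has the right exponent.

\begin{thm}\label{t:global}
Every $n$-vertex digraph has a global $k$-preserver with $O(k^42^{k/2}n\log n)$ edges.
\end{thm}

Preserving \emph{all} the strong components is a different problem, for which $\Omega(2^kn)$ edges may be necessary; see \cite{CC,HSW,LF}. For data structures answering the global question, see \cite{ASW}.

The rest of this section explains the ideas and fixes the notation. In Section 2 we formulate three key lemmas and deduce both theorems from them. The lemmas are proved in Section 3, and Section 4 lists what is left open.

\subsection{The ideas behind the proofs}
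Every edge $uv$ of a minimal preserver lies in a cut of at most $k+1$ edges. The rest of this cut has two tasks. It must single out $u$ among the inneighbours of $v$, and it must single out $v$ among the outneighbours of $u$. Singling out one of $2^j$ vertices costs $j$ edges. So if no cut edge could serve both purposes, then one of the two ends of $uv$ would have only about $2^{k/2}$ such edges. The difficulty is that in a digraph with cycles the two tasks can interfere.

We separate them with the bubbles of \cite{Joo}. A $v$-bubble is a vertex set whose entrance can be linked to $v$ by disjoint paths inside the set. Two features of bubbles drive the arguments in \cite[Subsections 3.2 and 3.4]{Joo}: they behave well under taking unions, and an extremal bubble always leaves room for one more path. Jo\'o uses the largest bubble and vertex-disjoint paths. We use the mirror image, namely smallest bubbles, and edge-disjoint paths.

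Applying the ``one more path'' principle repeatedly, while the entrance at most doubles in each round, is the method of \cite{BCR}. Our new observation concerns what is left of the cut. If $g$ rounds are needed to single out $u$, then absorbing the first bubble into the cut makes the cut \emph{smaller by $g$ edges}. Provided that the bubble contains no other outneighbour of $u$, this smaller cut still singles out $v$. To guarantee the proviso we split the digraph recursively along well-linked separators, as in the expander hierarchies of \cite{LPS,HSW}. This is the source of the logarithm.

The lower bound is a construction. Its core is a layered lattice whose steps are in convex position, a device used for distance and reachability preservers in \cite{CE,AB}. As in \cite{CC,CCC}, a pair is attached to the core by two paths, and two failures select one link between them. We order the links by a linear functional, which lets one pair force all the edges of one direction. We then nest such paths and share them among the pairs. The factor $2^{k/2}$ comes from binary trees, as in \cite{BCR,HSW}.

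\subsection{Notation}
Digraphs are finite and loopless. They may have parallel edges unless they are called simple; the upper bounds hold in this generality. We write $[m]=\{1,\dots,m\}$ and $W+x=W\cup\{x\}$. Logarithms are to the base $2$. The numbers of edges entering and leaving a vertex set $W$ are $\boldsymbol{\rho(W)}$ and $\boldsymbol{\delta(W)}$. The function $\rho$ is submodular:
\[ \rho(W)+\rho(W')\geq\rho(W\cup W')+\rho(W\cap W'). \]
We say that $x$ \textbf{reaches} $y$ \textbf{inside} $W$ if there is a directed, possibly trivial, path from $x$ to $y$ with all its vertices in $W$.

Let $\kappa\geq1$ be an integer. An edge $uv$ is $\boldsymbol{\kappa}$\textbf{-critical} with \textbf{witness} $Y\subseteq V$ if
\begin{itemize}
\item $uv$ enters $Y$ and $\rho(Y)\leq\kappa$,
\item $v$ reaches every vertex of $Y$ inside $Y$, and
\item every vertex of $V\setminus Y$ reaches $u$ inside $V\setminus Y$.
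\end{itemize}
The witness is \textbf{short} if, in addition, $u$ has an inneighbour in $Y$ and $v$ has an outneighbour in $V\setminus Y$. If we reverse all the edges, then $V\setminus Y$ is a witness for the reverse of $uv$, and it is short if $Y$ was.

An edge $e$ of $D$ is $\boldsymbol{k}$\textbf{-forced} for $(s,t)$ if there is a set $F$ of at most $k$ edges such that $s$ reaches $t$ in $D-F$ but not in $D-F-e$. Such an edge belongs to every $k$-preserver for a set of pairs containing $(s,t)$.

\section{The proof of the main results}
We first state the three key lemmas. The first two are used for the upper bounds and the third for the lower bound.

\begin{lem}\label{l:sep}
Let $D=(V,E)$ be a digraph and let $U\subseteq V$ with $|U|\geq2$. Call a set $W\subseteq V$ \textbf{light} if $|W\cap U|\leq|U|/2$. Then $V$ has a partition into light, possibly empty, sets $S_1,S_2,S_3$ with the following property. If $T$ is the set of edges going from some $S_j$ to some $S_i$ with $i<j$, then every light set $W$ contains an end of at most $\min\{\rho(W),\delta(W)\}$ edges of $T$.
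\end{lem}

\begin{lem}\label{l:split}
Let $D=(V,E)$ be a digraph, let $U\subseteq V$ and let $(L,R)$ be a partition of $V$. Let $\mathcal E$ be a set of $\kappa$-critical edges from $L\cap U$ to $R\cap U$. Suppose that every $e\in\mathcal E$ has a witness $Y_e$ such that at most $\kappa$ edges from $R$ to $L$ have their head in $Y_e$. Then $|\mathcal E|\leq25\kappa^42^{\kappa/2}|U|$. If all the witnesses $Y_e$ are short, then $|\mathcal E|\leq5\kappa2^{\kappa/2}|U|$.
\end{lem}

\begin{lem}\label{l:constr}
Suppose that either $h=1$ and $\gamma=6$, or $h\geq2$ is an integer and $\gamma>h/(h-1)$. There is a constant $C=C(h,\gamma)\geq2$ such that the following holds whenever $q\geq1$ is an integer and $N\geq Cq^\gamma$. There is a simple digraph on at most $N$ vertices, with distinct vertices $s_1,\dots,s_q,t_1,\dots,t_q$, in which at least $qN/C$ edges are $2h$-forced for one of the pairs $(s_i,t_i)$.
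\end{lem}

\begin{cor}\label{c:count}
An $n$-vertex digraph has at most $102\kappa^42^{\kappa/2}n\log n$ edges that are $\kappa$-critical. At most $22\kappa2^{\kappa/2}n\log n$ of them have a short witness.
\end{cor}
\begin{proof}
We prove both statements at once. Fix a witness for each edge to be counted, a short one in the second case. Let $\beta$ be $25\kappa^42^{\kappa/2}$ in the first case and $5\kappa2^{\kappa/2}$ in the second. We show by induction on $|U|$ that a nonempty set $U\subseteq V$ spans at most $(4\beta+2\kappa)|U|\log|U|$ counted edges. This is trivial for $|U|=1$. Otherwise take $S_1,S_2,S_3$ and $T$ from Lemma \ref{l:sep}. Since each $S_i$ is light, it suffices to show that at most $(4\beta+2\kappa)|U|$ counted edges spanned by $U$ join two different sets $S_i$.

Let $uv$ be such an edge and let $Y$ be its witness. One of $Y$ and $V\setminus Y$ is light, and $\rho(Y)=\delta(V\setminus Y)\leq\kappa$. So one of these two sets contains an end of at most $\kappa$ edges of $T$. If $uv\in T$, it follows that $u$ or $v$ is incident with at most $\kappa$ edges of $T$. This accounts for at most $2\kappa|U|$ edges.

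If $uv\notin T$, then $uv$ goes from $L$ to $R$, where $(L,R)$ is $(S_1,S_2\cup S_3)$ or $(S_1\cup S_2,S_3)$. In both cases all the edges from $R$ to $L$ are in $T$. For each choice of $(L,R)$, Lemma \ref{l:split} bounds by $\beta|U|$ the number of edges for which $Y$ is light. The same lemma, applied to the reverse digraph and to $(R,L)$, gives the same bound for the edges for which $V\setminus Y$ is light. This accounts for the remaining $4\beta|U|$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Let $H$ be a $\subseteq$-minimal global $k$-preserver of $D$, and let $e=uv$ be an edge of $H$. By minimality there is a set $F$ of at most $k$ edges such that $H-F$ is strongly connected but $H-F-e$ is not. Hence there is a set $Y$ such that $e$ is the only edge of $H-F$ entering $Y$. In $H$ we have $\rho(Y)\leq k+1$. A path of $H-F$ from $V\setminus Y$ to $Y$ enters $Y$ exactly once, namely through $e$. Therefore $v$ reaches every vertex of $Y$ inside $Y$, and every other vertex reaches $u$ inside $V\setminus Y$. So all the edges of $H$ are $(k+1)$-critical in $H$, and Corollary \ref{c:count} applies.
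\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A union of $k$-preservers for the individual pairs is a $k$-preserver for all of them. So for the upper bound it is enough to consider a single pair $(s,t)$. Let $H$ be a $\subseteq$-minimal $k$-preserver for it. We obtain $H^+$ from $H$ by adding an edge $ws$ for every $w\neq s$ and an edge $tw$ for every $w\neq t$.

Let $e=uv$ be an edge of $H$. There is a set $F$ of at most $k$ edges such that $s$ reaches $t$ in $H-F$ but not in $H-F-e$. Let $Y$ be the set of vertices that $s$ does not reach in $H-F-e$. Then $t\in Y$ and $s\notin Y$, so none of the added edges enters $Y$. Thus at most $k+1$ edges of $H^+$ enter $Y$. A path from $s$ to $t$ in $H-F$ enters $Y$ only through $e$. Hence $s$ reaches $u$ inside $V\setminus Y$ and $v$ reaches $t$ inside $Y$. The added edges now make $Y$ a short witness for $e$ in $H^+$. By Corollary \ref{c:count} with $\kappa=k+1$, the digraph $H$ has $O(k2^{k/2}n\log n)$ edges.

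We turn to the lower bound. In the first case let $h=1$ and $\gamma=6$. In the second let $1/\gamma=1-1/h-\varepsilon$; we may assume that this is positive, since otherwise there is nothing to prove. In both cases $k\geq2h$ and $2^{k/2}p\leq n^{1/\gamma}$. Let $C$ be given by Lemma \ref{l:constr}. As $f_k(n,p)\geq1$, we may assume that $n\geq2C$. Put
\[ a=\lfloor k/2\rfloor-h,\qquad q=\min\big\{2^ap,\ \lfloor(n/2C)^{1/\gamma}\rfloor\big\}. \]
Then $q=\Omega(2^{k/2}p)$. Take the digraph of Lemma \ref{l:constr} for $q$ and $N=n/2$, and split its $q$ pairs into at most $p$ groups of size at most $2^a$. For each group, add a binary out-tree of depth at most $a$ whose leaves are the vertices $s_i$ of the group. Add also a binary in-tree of depth at most $a$ whose leaves are the vertices $t_i$ of the group. The inner vertices of the trees are new, and the two roots form one of our at most $p$ pairs. We have added at most $2q\leq n/2$ vertices, and we add isolated vertices to have exactly $n$.

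Consider a pair $(s_i,t_i)$. Delete the at most $a$ edges that branch off the tree path to $s_i$, and the at most $a$ edges that join the tree path from $t_i$. After this, the paths between the two roots are exactly the extensions of the paths from $s_i$ to $t_i$. So every edge that was $2h$-forced for $(s_i,t_i)$ is $(2h+2a)$-forced for the pair of roots. Since $2h+2a\leq k$, every $k$-preserver has at least $qn/2C=\Omega(2^{k/2}pn)$ edges.
\end{proof}

\section{Proofs of the key lemmas}
\subsection{Preliminaries}
We will twice use the following standard fact.

\begin{prop}\label{p:indep}
A digraph on $m$ vertices with all outdegrees less than $c$ has an independent set of size at least $m/(2c-1)$.
\end{prop}
\begin{proof}
Every nonempty subgraph of the underlying graph has a vertex of degree at most $2(c-1)$. So the graph is $(2c-1)$-colourable.
\end{proof}

The next argument is a variant of the one behind the expander hierarchies in \cite{LPS,HSW}.

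\begin{proof}[Proof of Lemma \ref{l:sep}]
The partition of $V$ into singletons consists of light sets. Among all ordered partitions of $V$ into light sets, choose one with the fewest backward edges, that is, edges from a later part to an earlier one. Let $S_1$ be the union of the longest initial sequence of parts whose union is light. Let $S_2$ be the next part and let $S_3$ be the union of the remaining ones. As $S_1\cup S_2$ is not light, $S_3$ is light. Merging consecutive parts creates no backward edge, so $(S_1,S_2,S_3)$ is optimal too. Its set of backward edges is $T$.

Let $W$ be light and suppose that $\tau$ edges of $T$ have an end in $W$. The ordered partition $(W,S_1\setminus W,S_2\setminus W,S_3\setminus W)$ has exactly $\rho(W)+|T|-\tau$ backward edges. Hence $\tau\leq\rho(W)$. Putting $W$ last instead of first gives $\tau\leq\delta(W)$.
\end{proof}

\subsection{Shrinking bubbles}
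A set $A\ni v$ is a $\boldsymbol{v}$\textbf{-bubble} if $\rho(B)\geq\rho(A)$ whenever $v\in B\subseteq A$. By Menger's theorem, this says that the edges entering $A$ can be continued inside $A$ to edge-disjoint paths ending at $v$. So this is the edge version of the notion in \cite{Joo}. The bubble is \textbf{strict} if $\rho(B)>\rho(A)$ whenever $v\in B\subsetneq A$. Every set $Z\ni v$ contains a strict $v$-bubble $A$ with $\rho(A)\leq\rho(Z)$. Indeed, take a $\subseteq$-minimal set among the subsets of $Z$ that contain $v$ and have minimum indegree.

\begin{lem}\label{l:shrink}
Let $A$ be a strict $v$-bubble and let $g\geq0$ be an integer. There are at most $2^g\rho(A)$ edges $uv$ for which there is a set $Y$ such that
\begin{enumerate}
\item $uv$ enters $Y$,
\item some vertex outside $A$ reaches $u$ inside $V\setminus Y$, and
\item $u\notin A$ or $\rho(Y\cup A)\geq\rho(Y)-g$.
\end{enumerate}
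\end{lem}
\begin{proof}
We define sets $A=A_0\supseteq A_1\supseteq\dots$ containing $v$, and weight functions $m_i\colon V\to\mathbb Z_{\geq0}$. Write $m_i(B)=\sum_{w\in B}m_i(w)$ and $\rho_i(B)=\rho(B)+m_i(B)$. Let $m_0=0$. Given $A_i$ and $m_i$, let $m_{i+1}(w)$ be $m_i(w)$ plus the number of edges that enter $A_i$ and have head $w$. Let $A_{i+1}$ be $\subseteq$-minimal among the sets that minimize $\rho_{i+1}(B)$ subject to $v\in B\subseteq A_i$. For every $i\geq0$ we have
\begin{equation}\label{e:strict}
\rho_i(B)>\rho_i(A_i)\quad\text{whenever }v\in B\subsetneq A_i.
\end{equation}
Moreover,
\[ \rho_{i+1}(A_{i+1})\leq\rho_{i+1}(A_i)=\rho_i(A_i)+\rho(A_i)\leq2\rho_i(A_i). \]
Thus $\rho(A_g)\leq2^g\rho(A)$. It remains to show that each edge $uv$ as in the lemma enters $A_g$.

Suppose to the contrary that $u\in A_g$, and let $Y$ be the set belonging to $uv$. Define
\[ \varphi_i=\rho(Y\cup A_i)+m_i(A_i\setminus Y). \]
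By \eqref{e:strict} we have $\rho_i(Y\cap A_i)\geq\rho_i(A_i)$, that is, $\rho(Y\cap A_i)\geq\rho(A_i)+m_i(A_i\setminus Y)$. Submodularity for $Y$ and $A_i$ then gives $\varphi_i\leq\rho(Y)$ for every $i$.

We claim that $\varphi_{i+1}\geq\varphi_i+1$ for $0\leq i\leq g$. Let $B=(Y\cap A_i)\cup A_{i+1}$. The sets $Y\cup A_{i+1}$ and $A_i$ have union $Y\cup A_i$ and intersection $B$. Hence
\[ \rho(Y\cup A_{i+1})-\rho(Y\cup A_i)\geq\rho(B)-\rho(A_i)=\rho_i(B)-\rho_i(A_i)+m_i(A_i\setminus B). \]
Since $m_i(A_i\setminus B)=m_i(A_i\setminus Y)-m_i(A_{i+1}\setminus Y)$, we obtain
\[ \varphi_{i+1}-\varphi_i\geq\big(\rho_i(B)-\rho_i(A_i)\big)+\big(m_{i+1}(A_{i+1}\setminus Y)-m_i(A_{i+1}\setminus Y)\big). \]
Both terms on the right are nonnegative integers. If $B\neq A_i$, then the first is positive by \eqref{e:strict}. Suppose that $B=A_i$, so that $A_i\setminus Y\subseteq A_{i+1}$. The path in the second condition starts outside $A_i$ and ends at $u\in A_i$. So one of its edges enters $A_i$. The head of this edge lies in $A_i\setminus Y\subseteq A_{i+1}\setminus Y$, and therefore the second term is positive. This proves the claim.

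Consequently $\rho(Y\cup A)=\varphi_0\leq\varphi_{g+1}-(g+1)\leq\rho(Y)-g-1$. As $u\in A$, this contradicts the third condition.
\end{proof}

The case $c=1$ of the next corollary is the anti-isolation lemma of Pilipczuk and Wahlstr\"om \cite{PW}, with the improved bound of \cite{HSW}. We include the short derivation.

\begin{cor}\label{c:iso}
Let $j\geq0$ be a real number and let $c\geq1$ be an integer. Let $r,z_1,\dots,z_m$ be not necessarily distinct vertices and let $X_1,\dots,X_m$ be vertex sets. Suppose for every $i$ that $\delta(X_i)\leq j$, that $r$ reaches $z_i$ inside $X_i$, and that $z_{i'}\in X_i$ holds for at most $c$ indices $i'$. Then $m\leq(2c-1)2^j$.
\end{cor}
\begin{proof}
By Proposition \ref{p:indep} it is enough to treat $c=1$. We may assume that $m\geq1$. Add two new vertices $r^*$ and $v$, the edge $r^*r$, and the edges $z_iv$ for $i\in[m]$. The set $V+v$ has indegree $1$, so it contains a strict $v$-bubble $A$ with $\rho(A)\leq1$. Let $Y_i=(V\setminus X_i)+v$. Then $z_iv$ enters $Y_i$ and $\rho(Y_i)\leq\lfloor j\rfloor+1$. Also $r^*$ reaches $z_i$ without meeting $Y_i$. Finally $\rho(Y_i\cup A)\geq1$, because $r^*$ reaches $v$. Lemma \ref{l:shrink} with $g=\lfloor j\rfloor$ gives $m\leq2^j$.
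\end{proof}

\subsection{Dividing a cut between the two ends of an edge}\label{s:divide}
Throughout this subsection and the next one we use the assumptions and the notation of Lemma \ref{l:split}.

First discard from $\mathcal E$ the edges whose tail sends at most $\kappa$ edges to $R$. There are at most $\kappa|U|$ of them. If $e=uv$ is one of the remaining edges, then $u$ has an outneighbour in $R\setminus Y_e$, because $\rho(Y_e)\leq\kappa$. By the definition of a witness it follows that
\begin{equation}\label{e:start}
\text{some vertex of }R\text{ reaches }u\text{ inside }V\setminus Y_e.
\end{equation}

Let $v$ be the head of a remaining edge $e$. We obtain $D_v$ from $D$ by adding a new vertex $v^*$ and redirecting to $v^*$ every edge from $L$ to $v$. Let $\rho^*$ denote the indegree function of $D_v$. Note that
\begin{equation}\label{e:same}
\rho^*(W+v^*)=\rho(W)\quad\text{whenever }v\in W\subseteq V.
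\end{equation}
An edge of $D_v$ that enters $(Y_e\cap L)+v^*$ either comes from an edge of $D$ entering $Y_e$, or goes from $R$ to $Y_e\cap L$. There are at most $\kappa$ edges of each kind. So we can fix a set $\boldsymbol{A_v}\subseteq L$, depending only on $v$, such that $A_v+v^*$ is a strict $v^*$-bubble of $D_v$ and
\[ \rho(A_v)\leq\rho^*(A_v+v^*)\leq2\kappa. \]

For a remaining edge $e=uv$ put $\boldsymbol{W_e}=Y_e\cup A_v$. We call $e$
\begin{itemize}
\item \textbf{shallow} if $u\notin A_v$ or $\rho(W_e)\geq\kappa/2$,
\item \textbf{returning} if it is not shallow and $v$ reaches $u$ inside $W_e$,
\item \textbf{exceptional} otherwise.
\end{itemize}

\begin{claim}\label{cl:shallow}
Every vertex $v$ is the head of at most $2\kappa2^{\kappa/2}$ shallow edges.
\end{claim}
\begin{proof}
We apply Lemma \ref{l:shrink} in $D_v$ to the bubble $A_v+v^*$ with $g=\lfloor\kappa/2\rfloor$. For a shallow edge $e=uv$ we take the corresponding edge $uv^*$ and the set $Y_e+v^*$. The first condition is clear. The path in \eqref{e:start} avoids $v$, so it is a path of $D_v$, and it starts outside $A_v+v^*$. This gives the second condition. If $u\in A_v$, then the integer $\rho(Y_e)-\rho(W_e)$ is at most $\kappa/2$. By \eqref{e:same} this gives the third condition.
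\end{proof}

\begin{claim}\label{cl:return}
Every vertex $u$ is the tail of at most $2\kappa2^{\kappa/2}$ returning edges.
\end{claim}
\begin{proof}
Let $e_i=uv_i$ for $i\in[m]$ be these edges. We have $\rho(W_{e_i})<\kappa/2$, and $v_i$ reaches $u$ inside $W_{e_i}$. Since $A_{v_i}\subseteq L$, we have $W_{e_i}\cap R=Y_{e_i}\cap R$. So if $v_{i'}\in W_{e_i}$, then $e_{i'}$ enters $Y_{e_i}$. For a given $i$ this happens for at most $\kappa$ indices $i'$. Now apply Corollary \ref{c:iso} in the reverse digraph, with $r=u$, $z_i=v_i$, $X_i=W_{e_i}$, $j=\kappa/2$ and $c=\kappa$.
\end{proof}

\subsection{Exceptional edges}
The following claim is needed only for Theorem \ref{t:global}.

\begin{claim}\label{cl:exc}
Every vertex $v$ is the head of at most $20\kappa^42^{\kappa/2}$ exceptional edges.
\end{claim}
\begin{proof}
Write $A=A_v$ and let $\Lambda$ be the set of edges of $D$ entering $A$. Then $|\Lambda|\leq2\kappa$. For $w\in A$, let $J(w)$ be the set of those $a\in\Lambda$ whose head reaches $w$ inside $A$. Along a path inside $A$, the sets $J(w)$ can only grow.

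Let $e=uv$ be exceptional. Then $u\in A$, and $J(u)\neq\varnothing$ by \eqref{e:start}. The vertex $v$ reaches all of $Y_e$ inside $Y_e$, but it does not reach $u$ inside $Y_e\cup A$. Therefore
\begin{equation}\label{e:anc}
Y_e\text{ contains no vertex that reaches }u\text{ inside }A\text{, and no tail of an edge in }J(u).
\end{equation}

Suppose that there are $M$ exceptional edges with head $v$. For each of them, say $e$, at most $\kappa$ of these edges have their tail outside $Y_e$, and $e$ is one of those. By Proposition \ref{p:indep} we can select at least $M/2\kappa$ of the edges in such a way that, for any two distinct selected edges $e$ and $e'$, the tail of $e'$ lies in $Y_e$. In particular, the selected edges have distinct tails. Let $\mathcal U$ be the set of these tails. For $u\in\mathcal U$, write $Y_u$ for the witness of the selected edge $uv$.

The sets $J(u)$ for $u\in\mathcal U$ are pairwise distinct. Indeed, let $u\neq u'$ and take a path from $v$ to $u'$ inside $Y_u$. Its last edge entering $A$ belongs to $J(u')$ and has its tail in $Y_u$. By \eqref{e:anc} this edge is not in $J(u)$.

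For each $u\in\mathcal U$ choose an edge $a_u\in J(u)$ and a path $P_u$ inside $A$ from the head of $a_u$ to $u$. If $J$ is constant along $P_u$, then $a_u$ determines $J(u)$ and hence $u$. So this happens for at most $2\kappa$ vertices $u$. For every other $u\in\mathcal U$, let $x_u$ be the last vertex of $P_u$ with $J(x_u)\neq J(u)$, and choose $a'_u\in J(u)\setminus J(x_u)$. We sort these vertices into at most $4\kappa^2$ groups according to the pair $(a_u,a'_u)$.

Fix a group, belonging to $(a,a')$, say. Let $K=\{w\in A: a'\in J(w)\}$. For every $u$ in the group, either at most $\kappa/2$ of the edges entering $Y_u$ have both ends in $K$, or at most $\kappa/2$ of them have both ends in $A\setminus K$.

Consider the vertices $u$ of the first kind. The head of $a'$ reaches $u$ inside $A$. Such a path lies in $K$, and it avoids $Y_u$ by \eqref{e:anc}. The set $K\setminus Y_u$ contains no element of $\mathcal U$ other than $u$. Corollary \ref{c:iso}, applied in the induced subdigraph $D[K]$ to the sets $K\setminus Y_u$ with $c=1$, shows that there are at most $2^{\kappa/2}$ such vertices.

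Consider the vertices $u$ of the second kind. The segment of $P_u$ from the head of $a$ to $x_u$ avoids $K$, because $a'\notin J(x_u)$. It also avoids $Y_u$ by \eqref{e:anc}. Suppose that $u'\neq u$ is in the group and $x_{u'}\notin Y_u$. As $u'\in Y_u$, some edge of $P_{u'}$ after $x_{u'}$ enters $Y_u$. The head $w$ of this edge lies in $A$ and satisfies $J(w)=J(u')$. So different vertices $u'$ give different edges entering $Y_u$, and none of these edges is $uv$. Hence there are at most $\kappa-1$ such vertices $u'$. We apply Corollary \ref{c:iso} in $D[A\setminus K]$ to the vertices $x_u$ and the sets $(A\setminus K)\setminus Y_u$ with $c=\kappa$. It shows that there are at most $(2\kappa-1)2^{\kappa/2}$ vertices of the second kind.

Each group therefore has at most $2\kappa2^{\kappa/2}$ elements. It follows that
\[ M\leq2\kappa|\mathcal U|\leq2\kappa\big(2\kappa+4\kappa^2\cdot2\kappa2^{\kappa/2}\big)\leq20\kappa^42^{\kappa/2}.\qedhere \]
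\end{proof}

\begin{proof}[Proof of Lemma \ref{l:split}]
Both ends of every edge in $\mathcal E$ are in $U$. By Claims \ref{cl:shallow} and \ref{cl:return}, the discarded, shallow and returning edges together number at most $5\kappa2^{\kappa/2}|U|$. Claim \ref{cl:exc} now gives the first bound. If the witness of $e=uv$ is short, then $v$ reaches an inneighbour of $u$ inside $Y_e$. An edge with a short witness that is not shallow is therefore returning. So there are no exceptional edges in this case, and the second bound follows.
\end{proof}

\subsection{Nested rails}
A \textbf{step system} is a pair $(\Delta,Q)$ of finite nonempty subsets of some lattice $\mathbb Z^m$ such that every $b\in\Delta$ is the unique maximizer on $\Delta$ of a linear functional $\nu_b$. For each $b\in\Delta$ we fix a linear order $\leq_b$ on $Q$ along which $\nu_b$ is nondecreasing. Let $Q^i$ be the set of all sums of one element of $Q$ and $i$ not necessarily distinct elements of $\Delta$. The sizes $|Q^i|$ are nondecreasing in $i$. For $x,x'\in Q$ and $b,c_1,\dots,c_\ell\in\Delta$,
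\begin{equation}\label{e:unique}
x\leq_bx'\ \text{ and }\ x+c_1+\dots+c_\ell=x'+\ell b\quad\Longrightarrow\quad x=x'\ \text{ and }\ c_1=\dots=c_\ell=b.
\end{equation}
Indeed, applying $\nu_b$ to the equation shows that every $c_i$ is $b$, and then $x=x'$.

We will use the trivial choice $\Delta=\{0\}$ and the paraboloids
\[ \Delta(d,r)=\{(a,\|a\|^2): a\in[r]^d\}\subseteq\mathbb Z^{d+1}. \]
For $b=(a,\|a\|^2)$, the functional $\nu_b(z,z')=2\langle a,z\rangle-z'$ takes the value $\|a\|^2-\|a-a'\|^2$ at $(a',\|a'\|^2)$. So it has the required property.

Let $\ell\geq1$ and let $(\Delta_j,Q_j)$ be step systems for $j\in[h]$. Put $\Delta=\prod_j\Delta_j$ and $Q=\prod_jQ_j$. We build a simple acyclic digraph $G$ from three kinds of pieces.
\begin{itemize}
\item The \textbf{core} has the vertices $(i,z)$ with $0\leq i\leq\ell$ and $z\in\prod_jQ_j^i$. For $i<\ell$ and every $b\in\Delta$, it has an edge from $(i,z)$ to $(i+1,z+b)$.
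\item For every $j\in[h]$, all $x_i\in Q_i$ $(i<j)$ and all $b_i\in\Delta_i$ $(i\geq j)$, there is an \textbf{entry rail} $I(x_1,\dots,x_{j-1};b_j,\dots,b_h)$. This is a directed path with one new vertex for each $x_j\in Q_j$, in the order $\leq_{b_j}$. If $j<h$, then the vertex for $x_j$ sends an edge to the first vertex of $I(x_1,\dots,x_j;b_{j+1},\dots,b_h)$. If $j=h$, then it sends an edge to the core vertex $(0,(x_1,\dots,x_h))$.
\item For every $j\in[h]$, all $y_i\in Q_i^\ell$ $(i<j)$ and all $b_i\in\Delta_i$ $(i\geq j)$, there is an \textbf{exit rail} $O(y_1,\dots,y_{j-1};b_j,\dots,b_h)$. This too is a directed path with one new vertex for each $x_j\in Q_j$, in the order $\leq_{b_j}$. Let $y_j=x_j+\ell b_j$. If $j<h$, then the vertex for $x_j$ receives an edge from the last vertex of $O(y_1,\dots,y_j;b_{j+1},\dots,b_h)$. If $j=h$, then it receives an edge from the core vertex $(\ell,(y_1,\dots,y_h))$.
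\end{itemize}
For $b=(b_1,\dots,b_h)\in\Delta$, let $s_b$ be the first vertex of $I(\,;b_1,\dots,b_h)$ and let $t_b$ be the last vertex of $O(\,;b_1,\dots,b_h)$. All these vertices are distinct. The number of vertices of $G$ is at most
\begin{equation}\label{e:size}
(\ell+1)\prod_{j=1}^h|Q_j^\ell|+2\sum_{j=1}^h\ \prod_{i\leq j}|Q_i^\ell|\prod_{i\geq j}|\Delta_i|.
\end{equation}

\begin{claim}\label{cl:forced}
For every $b\in\Delta$ and $x\in Q$, all the edges of the core path $(0,x),(1,x+b),\dots,(\ell,x+\ell b)$ are $2h$-forced for $(s_b,t_b)$.
\end{claim}
\begin{proof}
Let $y=x+\ell b$. For each $j\in[h]$, delete the edge of the path $I(x_1,\dots,x_{j-1};b_j,\dots,b_h)$ that leaves the vertex for $x_j$. Delete also the edge of the path $O(y_1,\dots,y_{j-1};b_j,\dots,b_h)$ that enters the vertex for $x_j$. Some of these edges may not exist, so we delete at most $2h$ edges. The given core path still extends to a path from $s_b$ to $t_b$.

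Now take any surviving path from $s_b$ to $t_b$. It passes through $h$ entry rails, leaving the $j$th at the vertex for some $x'_j$, and it enters the core at $(0,x')$. It then passes through the core and through $h$ exit rails. Counting backwards from $t_b$, it enters the $j$th exit rail at the vertex for some $x''_j$. So it leaves the core at $(\ell,x''+\ell b)$.

We show by induction on $j$ that $x'_j=x''_j=x_j$ and that every core step of the path has $j$th component $b_j$. If this holds for all smaller indices, then the $j$th entry rail and the $j$th exit rail of the path are the two that we damaged. Hence $x'_j\leq_{b_j}x_j\leq_{b_j}x''_j$, and \eqref{e:unique} completes the induction step. Thus every surviving path contains the given core path.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:constr}]
We choose step systems with $|\Delta|\geq q$ and use any $q$ of the pairs $(s_b,t_b)$. The core paths in Claim \ref{cl:forced} are pairwise edge-disjoint, since a core edge determines $b$ and $x$. So at least $q\ell|Q|$ edges are $2h$-forced. The step systems will depend on an integer parameter $M$. All the implied constants below depend only on $h$ and $\gamma$.

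If $h=1$, let $\ell=q$, $\Delta_1=\Delta(1,q)$ and $Q_1=[M]\times[q^3]$, where $M\geq q^2$. Then $Q_1^\ell\subseteq[2M]\times[2q^3]$, so \eqref{e:size} is at most $16\ell|Q|$. For the smallest admissible $M$ we have $\ell|Q|=q^6$.

If $h\geq2$, fix an integer $d\geq1$ with $h/(h-1)+2/d\leq\gamma$. Let $\ell=1$ and $r=\lceil q^{1/(d(h-1))}\rceil$. For $j<h$ let $\Delta_j=\Delta(d,r)$ and $Q_j=[r]^d\times[dr^2]$. Let $\Delta_h=\{0\}$ and $Q_h=[M]$, where $M\geq r^d$. Then $|\Delta|=r^{d(h-1)}\geq q$ and $|Q_j^1|\leq2^{d+1}|Q_j|$ for every $j$. For $j<h$ we have $|\Delta_j|=r^d\leq\min\{|Q_j|,M\}$, and therefore
\[ \prod_{i\leq j}|Q_i|\prod_{i\geq j}|\Delta_i|\leq r^d\prod_{i<h}|Q_i|\leq|Q|. \]
For $j=h$ the left-hand side equals $|Q|$. So \eqref{e:size} is $O(\ell|Q|)$. For the smallest admissible $M$,
\[ \ell|Q|=d^{h-1}r^{(d+2)(h-1)+d}=O\big(q^{h/(h-1)+2/d}\big)=O(q^\gamma). \]

In both cases $G$ has at most $C_1\ell|Q|$ vertices for some constant $C_1$, and $|Q|$ is proportional to $M$. If $C$ is large enough and $N\geq Cq^\gamma$, then there is an admissible $M$ with $C_1\ell|Q|\leq N$. For the largest such $M$ we have $\ell|Q|\geq N/2C_1$. Taking $C\geq2C_1$ completes the proof.
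\end{proof}

\begin{rem}
For $h\geq2$ we took $\ell=1$, and the failing edges were never in the core. So we may delete an arbitrary subset of the forced core edges, and the presence of each of them can still be detected by a single reachability query with at most $k$ failures. Hence, in the second case of Theorem \ref{t:main}, \emph{every} data structure that answers such queries for the $p$ pairs needs $\Omega(2^{k/2}pn)$ bits in the worst case. This already applies to four failures. For two failures, in contrast, $O(n\sqrt p)$ words suffice \cite{CCC}.
\end{rem}

\section{Open problems}
\subsection{The logarithmic factor}
For fixed $k$, Theorem \ref{t:BCR} shows that $f_k(n,1)$ is linear in $n$. Our proof pays separately for each of the $\log n$ levels of the recursion, and we do not know whether this can be avoided without changing the exponent.

\begin{ques}
Is $f_k(n,1)\leq2^{k/2+o(k)}n$, uniformly in $n$?
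\end{ques}

\subsection{Many pairs and few failures}
Let $k\geq4$ be fixed and even. By Theorem \ref{t:main}, $f_k(n,p)$ has order $pn$ for $p\leq n^{1-2/k-\varepsilon}$. By the upper bound of \cite{CCC}, it has smaller order for $p\geq n^{1-1/k+\varepsilon}$. For $k=2$ the corresponding exponents are $1/6$ and $1/2$.

\begin{ques}
For fixed $k\geq2$, what is the supremum of the numbers $\alpha$ such that $f_k(n,p)=\Theta(pn)$ for all $p\leq n^\alpha$?
\end{ques}

\subsection{Finding the preservers}
Our upper bounds hold for every $\subseteq$-minimal single-pair or global preserver. So such a preserver can be found by deleting edges greedily. The obvious test for deleting an edge tries all the sets of at most $k$ failures.

\begin{ques}
Can preservers of the sizes given in Theorems \ref{t:main} and \ref{t:global} be found in time polynomial in $2^k$ and the size of the digraph?
\end{ques}

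\end{document}
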